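\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{problem}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[A space with exactly two complemented subspaces]{A rearrangement-invariant space with exactly two infinite-dimensional complemented subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complemented subspaces, rearrangement-invariant spaces, Bourgain-Rosenthal-Schechtman spaces, factorization of the identity}

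\begin{abstract}
By a 1981 theorem of Bourgain, Rosenthal, and Schechtman, the complemented subspaces of $L_p$, $1<p<\infty$, $p\ne2$, fall into uncountably many isomorphism classes. We show that this theorem does not extend to rearrangement-invariant spaces. We construct a reflexive, non-Hilbertian rearrangement-invariant space $X$ on the unit interval, with non-trivial Boyd indices, whose only infinite-dimensional complemented subspaces are, up to isomorphism, $\ell_2$ and $X$. This is the smallest possible number. More generally, the identity on $X$ factors through every operator on $X$ that is bounded below on some non-Hilbertian subspace. The space $X$ has a symmetric basis and can be taken arbitrarily close to $L_2$.
\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.} The results and the text of this paper were produced by an AI model.

\tableofcontents

\section{Introduction}

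A theorem of Bourgain, Rosenthal, and Schechtman \cite{BRS} from 1981 states that $L_p$, $1<p<\infty$, $p\neq2$, has uncountably many isomorphically distinct complemented subspaces. Their examples $R_\alpha^p$, $\alpha<\omega_1$, were later classified by Alspach \cite{Al}. These spaces are defined by disjointness and independence alone, so they make sense in every rearrangement-invariant space. This suggests that the theorem could be a consequence of rearrangement invariance, with $L_2$ as the only exception. Ghawadrah \cite{Gh} confirmed this for reflexive Orlicz function spaces.

The general case was recently taken up by Konstantos, Motakis, and Speckhofer \cite{KMS}. For a separable rearrangement-invariant space $X$ with the Fatou property and non-trivial Boyd indices, they proved a dichotomy: the Bourgain-Rosenthal-Schechtman subspaces of $X$, all of which are complemented, either represent uncountably many isomorphism classes or are isomorphic to $X$ from $\alpha=\omega$ on. They asked whether the second alternative can occur in a non-Hilbertian space \cite[Problem~1]{KMS}. That alternative only says that one particular family collapses. Behind it lies the broader question of whether every such non-Hilbertian $X$ has uncountably many complemented subspaces of some kind.

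Our main result shows that there need not even be three.

\begin{thmA}\label{thmA}
There exists a separable reflexive rearrangement-invariant space $X$ on $[0,1)$ with non-trivial Boyd indices such that:
\begin{enumerate}[label=(\alph*)]
\item $X$ is not isomorphic to a Hilbert space.
\item Every infinite-dimensional complemented subspace of $X$ is isomorphic to $\ell_2$ or to $X$.
\item $X$ has a symmetric basis.
\end{enumerate}
Moreover, given a rearrangement-invariant space $Z$ for which $\{f^2:\|f\|_Z\le1\}$ is uniformly integrable, one can arrange that $Z\subset X\subset L_2$.
\end{thmA}

For example, $X$ can be placed between $L_2$ and any Orlicz space $L_\Phi$ with $\Phi(t)/t^2\to\infty$. No separable non-Hilbertian rearrangement-invariant space has fewer complemented subspaces (Remark~\ref{rem:optimal}). Theorem~\ref{thmA} also answers the question from \cite{KMS} (Corollary~\ref{cor:BRS}).

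Few Banach spaces have had their complemented subspaces classified. Among them are $\ell_p$ and $c_0$ (see \cite[Section~2.a]{LT1}), some sums of these spaces (see \cite{BCLT}), and certain spaces with few operators \cite{GM2}. To our knowledge, $X$ is the first separable rearrangement-invariant function space other than $L_2$ to join this list. The space $L_1$ was long a candidate for having exactly two isomorphism classes of infinite-dimensional complemented subspaces, until Acuaviva \cite{Ac} found further ones.

Theorem~\ref{thmA} follows from a factorization result for arbitrary operators.

\begin{thmA}\label{thmB}
Let $U$ be a bounded linear operator on the space $X$ of Theorem~\ref{thmA}. The identity on $X$ factors through $U$ if and only if $U$ is bounded below on a closed subspace that is not isomorphic to a Hilbert space.
\end{thmA}

The construction has two ingredients. The first is a sublinear map $L$ on $\ell_2$. It sorts the coordinates of a vector by size, regards the $\ell_2$-norms of the resulting pieces as Haar coefficients, and sorts the values of their square function by size. We build a symmetric sequence space $B$ with $\|x\|_B\asymp\|x\|_2+\|Lx\|_B$. This relation makes the associated function space $X$ complemented in $B$. The use of a lacunary family of interpolation norms for such embeddings goes back to Szankowski and Davis (see \cite[Section~3.b]{LT1}). For function spaces, it was used to produce universal examples; see \cite{JMST} and \cite[Section~2.g]{LT2}.

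The second ingredient is a norm of Gowers-Maurey type on the orbit $Lx,L^2x,\dots$. Averages, rapidly increasing sequences, and coding are taken from \cite{MR,Sch,GM1,AD}. Placing such a norm on top of a sequence of other norms is reminiscent of \cite{AF}, and the idea of prescribing some operators while excluding others comes from \cite{Go,GM2}. The difficulty here is that all operators bounded on both $L_{4/3}$ and $L_4$ remain bounded on $X$. The coding is therefore carried out along the orbit, where rearrangements cannot affect it.

In outline, the proof of Theorem~\ref{thmB} runs as follows. Each level of the orbit is controlled by the $L_2$-norm, so a non-Hilbertian subspace contains vectors that are normed only at remote levels (Section~\ref{sec:RIS}). If $U$ has a large diagonal at some fixed level, then the identity on $B$, and hence on $X$, factors through $U$. Otherwise, a random splitting yields functionals that detect $Uf$ but almost vanish on $f$ (Section~\ref{sec:operators}). Combining many such functionals through the coding contradicts the boundedness of $U$ (Section~\ref{sec:main}).

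\section{Window systems}\label{sec:windows}

We introduce norms that measure how much of the $L_2$-norm of a function sits at a given height. We then define $L$ and show that its iterates localize in the same way.

\begin{ntt}
Scalars are real, $\N=\{1,2,\dots\}$, $L_p=L_p[0,1)$, and $\ell_p=\ell_p(\Z)$. The unit vectors are $e_j$, the bilateral shift is $\sigma$, and $\langle\cdot,\cdot\rangle$ is the usual inner product. Inequalities between vectors are coordinatewise. The symbols $\lesssim$ and $\asymp$ hide constants. The letter $H$ stands for either $L_2$ or $\ell_2$, and $|A|$ is the measure of $A$ in the underlying space.

Fix positive numbers $(\tau_j)_{j\in\Z}$ with $\tau_0=1$ and $\tau_{j+1}\ge4^{|j|+1}\tau_j$. Then
\begin{equation}\label{eq:tau}
(\tau_i/\tau_j)^{1/2}\le2^{-|h|-(j-i)}\qquad\text{whenever }i\le h<j.
\end{equation}
\end{ntt}

For $f\in H$ and $j\in\Z$, put
\[
w_j(f)=\inf\big\{\|f_1\|_2+\tau_{j+2}^{1/2}\|f_2\|_{4/3}+\tau_j^{-1/2}\|f_3\|_4:f=f_1+f_2+f_3\big\},
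\]
and let $w(f)=(w_j(f))_{j\in\Z}$. Each $w_j$ is a lattice norm that depends only on the distribution of $|f|$, and $w_j(f)\le\|f\|_2$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
|\langle f,g\rangle|\le w_j(f)\max\big\{\|g\|_2,\ \tau_{j+2}^{-1/2}\|g\|_4,\ \tau_j^{1/2}\|g\|_{4/3}\big\}.
\end{equation}

\begin{rem}\label{rem:interpolation}
If a linear operator $A$ has norm at most $M$ on $L_p(\ell_2)$ for $p=4/3,2,4$, then $w(|AF|)\le Mw(|F|)$, where $|F|$ is the pointwise $\ell_2$-norm. Indeed, a decomposition of $|F|$ becomes one of $F$ after multiplication by $F/|F|$.

By Paley's inequality, this applies to the map sending a function to the sequence of terms of its Haar expansion, and to the adjoint of this map. Thus, $w(f)\asymp w(\operatorname{Sq}f)$ for mean-zero $f$, where $\operatorname{Sq}f$ is the Haar square function. It also applies to
\begin{equation}\label{eq:FS}
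(f_j)_j\mapsto\Big(\frac{\chi_{J_j}}{|J_j|}\int_{J_j}f_j\Big)_j,
\end{equation}
for arbitrary intervals $J_j$. By the Fefferman-Stein inequality \cite{FS}, this operator is bounded on $L_p(\ell_2)$, $1<p<\infty$, with a bound depending only on $p$.
\end{rem}

\begin{lem}\label{lem:atom}
Let $K\ge1$, $l\in\Z$, and $g\in H$. Suppose that $\|g\|_2\le1$, $\|g\|_4\le K\tau_{l+1}^{1/2}$, and $|\supp g|\le K\tau_l^{-2}$. Then
\[
\sum_{j:|j-l|>2}w_j(g)\le3K2^{-|l|}\qquad\text{and}\qquad\|g\|_2\le Kw_l(g)+2^{-|l|}.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives $\|g\|_{4/3}\le K\tau_l^{-1/2}\|g\|_2$. Hence, $w_j(g)$ is at most $K(\tau_{l+1}/\tau_j)^{1/2}$ and at most $K(\tau_{j+2}/\tau_l)^{1/2}$. The first estimate now follows from \eqref{eq:tau}. By \eqref{eq:holder} and \eqref{eq:tau}, we have $\|g\|_2^2\le Kw_l(g)\max\{\|g\|_2,2^{-|l|}\}$, which gives the second.
\end{proof}

\begin{rem}\label{rem:flat}
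The hypotheses hold with $K=1$ if $\|g\|_2\le1$ and $\tau_l\le|g|<\tau_{l+1}$ on $\supp g$. In particular, if $g=|A|^{-1/2}\chi_A$ has height in $[\tau_l,\tau_{l+1})$, then $\|w(g)\|_1\le8$. For this $g$, \eqref{eq:holder} gives $|\langle f,g\rangle|\le w_l(f)$ for all $f$, so $w_l(g)=1$.
\end{rem}

\begin{dfn}\label{dfn:window}
A sequence $v=(v_j)_{j\in\Z}$ of lattice norms on $H$ is a \emph{window system} if there is a constant $C$ with the following property. For every $f\in H$, there is a measurable partition $(\Omega_l)_{l\in\Z}$ of the underlying space such that, with $f_l=f\chi_{\Omega_l}$ and $s=(\|f_l\|_2)_{l\in\Z}$,
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $v_j(f)\le C\|f\|_2$ for all $j$;
\item\label{W2} $\sum_{j,l:|j-l|>2}v_j(f_l)\le C\|f\|_2$;
\item\label{W3} $s\le Cv(f)+r$ for some $r\ge0$ with $\|r\|_1\le C\|f\|_2$.
\end{enumerate}
\end{dfn}

By \ref{W1} and \ref{W2}, there are vectors $r_l\ge0$ with $\sum_l\|r_l\|_1\le C\|f\|_2$ such that
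\begin{equation}\label{eq:band}
v\Big(\sum_{l\in A}f_l\Big)\le C\sum_{|i|\le2}\sigma^i(s\chi_A)+\sum_{l\in A}r_l,\qquad A\subset\Z.
\end{equation}
In particular, $\|v(f)\|_2\lesssim\|f\|_2$.

\begin{ntt}
Fix a walk $(I_j)_{j\in\Z}$ on the tree of dyadic subintervals of $[0,1)$. That is, of any two consecutive intervals, one is a half of the other. We require that every dyadic interval occurs for infinitely many $j<0$. Since $w(e_0)\in\ell_1$, we can fix $c_j\in(0,1]$, all but finitely many equal to $1$, with $\sum_jc_jw_j(e_0)\le1/16$. For $b\in\ell_2$, put
\[
Sb=\Big(\sum_{j\in\Z}c_j^2b_j^2|I_j|^{-1}\chi_{I_j}\Big)^{1/2}\in L_2.
\]
Note that $\|Sb\|_2\asymp\|b\|_2$.
\end{ntt}

\begin{lem}\label{lem:basic-systems}
The sequence $w$ is a window system on $L_2$ and on $\ell_2$, and $w\circ S$ is a window system on $\ell_2$. Both $u=w$ and $u=w\circ S$ satisfy
\begin{equation}\label{eq:regular}
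u(\sigma^{\pm1}b)\lesssim u(b)\qquad\text{and}\qquad\|u(b)\|_1\le8\|b\|_1,\qquad b\in\ell_2.
\end{equation}
\end{lem}

\begin{proof}
For $w$, normalize $\|f\|_2=1$, let $\Omega_l=\{\tau_l\le|f|<\tau_{l+1}\}$, add $\{f=0\}$ to $\Omega_0$, and apply Lemma~\ref{lem:atom} to each $f_l$.

For $w\circ S$, normalize $b$ so that $F=Sb$ has $\|F\|_2=1$. If $b_j\ne0$, put $j$ into $\Omega_l$, where $l$ is the largest integer such that $F\ge\tau_l$ on at least half of $I_j$. Put the other indices into $\Omega_0$. Let $F_l=S(b\chi_{\Omega_l})\le F$. Considering the maximal intervals occurring in $F_l$, we get
\[
|\supp F_l|\le2|\{F\ge\tau_l\}|\le2\tau_l^{-2}.
\]
On the other hand, $F<\tau_{l+1}$ on at least half of each interval occurring in $F_l$. The boundedness of \eqref{eq:FS} on $L_4(\ell_2)$ therefore gives
\[
\|F_l\|_4\lesssim\|F\chi_{\{F<\tau_{l+1}\}}\|_4\le\tau_{l+1}^{1/2}.
\]
Lemma~\ref{lem:atom}, applied to each $F_l$, yields \ref{W2} and \ref{W3}. Condition \ref{W1} is clear.

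The second part of \eqref{eq:regular} follows from Remark~\ref{rem:flat} and subadditivity. The first part is trivial for $w$. For $w\circ S$, it follows from Remark~\ref{rem:interpolation}, with $J_j=I_j\cup I_{j\pm1}$ in \eqref{eq:FS}.
\end{proof}

\begin{lem}\label{lem:composition}
Let $v$ be a window system on $H$, and let $u$ be a window system on $\ell_2$ satisfying \eqref{eq:regular}. Then $u\circ v$ is a window system on $H$.
\end{lem}

\begin{proof}
Condition \ref{W1} holds because $\|v(f)\|_2\lesssim\|f\|_2$. Given $f$, let $(\Omega_l)$, $s$, $r$, and $(r_l)$ be associated with $v$ and $f$, and note that $\|s\|_2=\|f\|_2$. Let $(A_i)_{i\in\Z}$ be the partition of $\Z$ associated with $u$ and $s$. Put $\Omega_i'=\bigcup_{l\in A_i}\Omega_l$. By \eqref{eq:band} and \eqref{eq:regular},
\[
u_j(v(f\chi_{\Omega'_i}))\lesssim u_j(s\chi_{A_i})+\sum_{l\in A_i}u_j(r_l).
\]
Summing over $|j-i|>2$ and using \ref{W2} for $u$, together with \eqref{eq:regular}, we obtain \ref{W2} for $u\circ v$. Next, \ref{W3} for $u$ and for $v$ gives
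\[
(\|f\chi_{\Omega_i'}\|_2)_i=(\|s\chi_{A_i}\|_2)_i\lesssim u(s)+r'\lesssim u(v(f))+u(r)+r',
\]
where $\|r'\|_1\lesssim\|f\|_2$. Since $\|u(r)\|_1\le8\|r\|_1$, this is \ref{W3}.
\end{proof}

\begin{dfn}
Define $L=w\circ S\circ w\colon\ell_2\to\ell_2$, and let $L^0x=|x|$. For $d\ge0$, define $W_d=L^d\circ w\colon L_2\to\ell_2$. The coordinates of $W_df$ are denoted by $W_{d,j}(f)$.
\end{dfn}

\begin{prop}\label{prop:L}
The coordinates of $L$ are lattice norms that depend only on the distribution of $|x|$. We have $\|Lx\|_2\lesssim\|x\|_2$ and $\|Lx\|_1\le\frac12\|x\|_1$. For each $d\geq0$, $W_d$ is a window system on $L_2$, with a constant depending on $d$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:flat}, $\|Le_i\|_1\le8\sum_jc_jw_j(e_0)\le1/2$. The rest follows from Lemmas~\ref{lem:basic-systems} and~\ref{lem:composition}.
\end{proof}

\section{The spaces $B$ and $X$}\label{sec:spaces}

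We now define seminorms on finite pieces of the orbit of $L$, use them to construct $B$ and $X$, and show that each of these spaces is complemented in the other.

\begin{ntt}
Let $m_1=16$ and $n_1=256$. Choose integers $m_k,n_k$ and exponents $p_k$ recursively so that
\[
n_k^{1-1/p_k}=2,\qquad m_{k+1}=n_k^2,\qquad n_{k+1}^{1/p_k}\le n_{k+1}/m_{k+1}^2.
\]
Then $n_k\ge m_k^2$, $m_k\ge2^{4^k}$, and $2>p_1>p_2>\dots\to1$. Put $\gamma_k=2^{-2^{-k}}$ and $\gamma_\infty=1$, so that $\gamma_k=\gamma_{k+1}^2$.

From now on, $E,F,G$ denote finite non-empty intervals of integers, and $E<F$ means $\max E<\min F$. Let $\mathcal Q$ be the countable set of pairs $(E,\lambda)$ in which $\lambda\in\ell_2$ is finitely supported and has non-negative rational coordinates. Fix an injection $\phi$ that assigns an even integer $\phi(k,\mathbf q)>k$ to each pair consisting of an odd $k\in\N$ and a finite, possibly empty, sequence $\mathbf q$ in $\mathcal Q$. For a seminorm $\nu$ on $\ell_2$, we write $\lambda\preccurlyeq\nu$ if $\langle\lambda,|x|\rangle\le\nu(x)$ for all $x$.
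\end{ntt}

\begin{dfn}\label{dfn:nu}
We define lattice seminorms $\nu_{E,k}$ on $\ell_2$, for $k\in\N\cup\{\infty\}$, by recursion on $|E|$. Write $a=\min E$ and $\nu_E^{>k}=\sup_{k<l\le\infty}\nu_{E,l}$.
\begin{enumerate}[label=(\alph*)]
\item Let $\nu_{E,\infty}(x)=\max_{d\in E}\|L^{d-a}x\|_\infty$.
\item\label{nu:even} For even $k$, let $\nu_{E,k}(x)$ be the supremum of
\[
\frac1{m_k}\Big(\sum_s\nu_{E_s}^{>k}(L^{\min E_s-a}x)^{p_k}\Big)^{1/p_k}
\]
over all proper subintervals $E_1<E_2<\cdots$ of $E$.
\item\label{nu:odd} For odd $k$, let $\nu_{E,k}(x)$ be the supremum of
\[
\frac1{m_k}\sum_{s\in T}\gamma_k^{|r|}\langle\lambda_s,L^{\min E_s+r-a}x\rangle
\]
over all $r\in\Z$, all sequences $(E_s,\lambda_s)_{s=1}^{n_k}$ in $\mathcal Q$ with $E_1<\dots<E_{n_k}$, and all $T\subset\{1,\dots,n_k\}$ such that every $s\in T$ satisfies
\[
E_s+r\subsetneq E\quad\text{and}\quad\lambda_s\preccurlyeq\nu_{E_s,k_s},\quad\text{where } k_s=\phi\big(k,(E_t,\lambda_t)_{t<s}\big).
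\]
\end{enumerate}
Empty sums are zero. For $E\subset[0,\infty)$, put
\[
\|x\|_{E,k}=\nu_{E,k}(L^ax),\qquad\|x\|_E^{>k}=\nu_E^{>k}(L^ax),\qquad\|x\|_E=\|x\|_E^{>0}.
\]
Thus, $\|x\|_{\{d\}}=\|L^dx\|_\infty$. Finally, taking all intervals in $\N$, put
\[
\|x\|_*=\sup_E\|x\|_E,\qquad\|x\|_{*,k}=\sup_E\|x\|_{E,k},
\]
and, for finite $k$,
\[
V_k(x)=\sup_{E_1<E_2<\cdots}\Big(\sum_s\|x\|_{E_s}^{p_k}\Big)^{1/p_k}.
\]
\end{dfn}

Clearly, $\|x\|_{E,k}$ increases with $E$, and $\nu_{E,k}$ increases when $E$ is extended to the right. Also, $\|x\|_*\le V_k(x)\le V_{k+1}(x)$. The seminorms $\nu_{E,k}$ are finite by Lemma~\ref{lem:nu} below, whereas $\|\cdot\|_*$, $\|\cdot\|_{*,k}$, and $V_k$ may take the value $\infty$.

\begin{rem}
The translations by $r$ in \ref{nu:odd} make $L$ bounded with respect to $\|\cdot\|_*$. The factor $\gamma_k^{|r|}$ penalizes them more heavily than any translation hidden inside the functionals $\lambda_s$, which involve only indices larger than $k$. As a result, only a small range of translations will matter in Section~\ref{sec:main}.
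\end{rem}

\begin{lem}\label{lem:nu}
Let $x\in\ell_2$.
\begin{enumerate}[label=(\alph*)]
\item\label{nu:shift} $\gamma_k^{|r|}\nu_{E,k}\le\nu_{E+r,k}$ for all $E$, $k$, and $r$.
\item\label{nu:upper} $\|x\|_E\le\sum_{d\in E}\|x\|_{\{d\}}$, and $\|x\|_{*,k}\le2V_k(x)/m_k$ for $k\in\N$.
\item\label{nu:lower} $V_k(x)\le m_k\|x\|_*$ for even $k$.
\item\label{nu:cut} For $0\le a<a'$ and $k\ge0$,
\[
\sup_{E\subset[a,\infty)}\|x\|_E^{>k}\le2\sup_{E\subset[a',\infty)}\|x\|_E^{>k}+2\sum_{a\le d<a'}\|x\|_{\{d\}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\ref{nu:shift} The case $k=\infty$ is trivial. For even $k$, use induction on $|E|$ and the monotonicity of $(\gamma_l)$. For odd $k$, an expression for $E$ with translation $r'$ gives an expression for $E+r$ with translation $r'+r$.

\ref{nu:upper} Since $k_s>k$, part \ref{nu:shift} shows that the terms in Definition~\ref{dfn:nu}~\ref{nu:odd} satisfy
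\begin{equation}\label{eq:term}
\gamma_k^{|r|}\langle\lambda_s,L^{\min E_s+r}x\rangle\le(\gamma_k/\gamma_{k_s})^{|r|}\|x\|_{E_s+r,k_s}\le\gamma_{k+1}^{|r|}\|x\|_{E_s+r,k_s}.
\end{equation}
There are at most $n_k$ such terms. By H\"older's inequality, for all $k\in\N$,
\begin{equation}\label{eq:form}
\|x\|_{E,k}\le\frac2{m_k}\sup\Big(\sum_s\|x\|_{E_s}^{p_k}\Big)^{1/p_k},
\end{equation}
where the supremum runs over proper subintervals $E_1<E_2<\cdots$ of $E$. Both claims follow, the first by induction on $|E|$.

\ref{nu:lower} Let $\Phi(E)$ be the supremum of $(\sum_s(\|x\|_{E_s}^{>k})^{p_k})^{1/p_k}$ over all subintervals $E_1<E_2<\cdots$ of $E$, proper or not. Then $\Phi^{p_k}$ is superadditive on disjoint subintervals, and $\|x\|_E^{>k}\le\Phi(E)$. For $l\le k$, we have $p_l\ge p_k$, so \eqref{eq:form} and induction on $|E|$ give $\|x\|_E\le\Phi(E)$. Hence, $V_k(x)\le\sup_{E\subset\N}\Phi(E)=m_k\|x\|_{*,k}$.

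\ref{nu:cut} Fix $E\subset[a,\infty)$ and an expression defining $\|x\|_{E,l}$, where $k<l<\infty$. Group its terms according to the position of their (translated) intervals. Those to the left of $a'$ contribute at most $\sum_{a\le d<a'}\|x\|_{\{d\}}$. Those inside $[a',\infty)$ contribute at most the supremum on the right-hand side. At most one term remains, and it contributes at most $\|x\|_E^{>k}/16$, by \eqref{eq:term} if $l$ is odd. The sum of these three bounds also dominates $\|x\|_{E,\infty}$. Take the supremum and absorb the third bound on the left.
\end{proof}

\begin{dfn}
For $x\in\ell_2$, let $\|x\|_B=\max\{\|x\|_2,\|x\|_*\}$. For $f\in L_2$, the symbols $\|f\|_{E,k}$, $\|f\|_*$, $V_k(f)$, and so on denote the corresponding quantities for $w(f)$, and
\[
\|f\|_X=\max\{\|f\|_2,\|f\|_*\}.
\]
Both norms dominate the Hilbert norm and are lower semicontinuous with respect to it. Hence, the vectors on which they are finite form Banach lattices. Inside these, let $B$ be the closure of the finitely supported vectors, and let $X$ be the closure of $L_4$.
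\end{dfn}

The definition makes sense because of the estimates
\begin{equation}\label{eq:l1}
\|x\|_*\le\sum_{d\ge1}\|x\|_{\{d\}}\le\|x\|_1\qquad\text{and}\qquad\|w(f)\|_1\lesssim\|f\|_4.
\end{equation}
The former comes from Proposition~\ref{prop:L}, and the latter from the inequality $w_j(f)\le\min\{\tau_j^{-1/2},\tau_{j+2}^{1/2}\}\|f\|_4$. By Lemma~\ref{lem:nu}~\ref{nu:shift}, $\|Lx\|_*\asymp\sup_{E\subset[2,\infty)}\|x\|_E$. Together with Lemma~\ref{lem:nu}~\ref{nu:cut}, this gives
\begin{equation}\label{eq:self}
\|x\|_B\asymp\|x\|_2+\|Lx\|_B,\qquad\text{and hence}\qquad\|f\|_X\asymp\|f\|_2+\|W_df\|_B,
\end{equation}
where the last constants depend on $d\ge0$.

\begin{rem}\label{rem:ri}
The unit vectors form a $1$-symmetric basis of $B$. By \eqref{eq:self}, \eqref{eq:l1}, \eqref{eq:regular}, and Remark~\ref{rem:flat}, $\|\chi_A\|_B\lesssim|A|^{1/2}$ for finite $A$. So this basis is weakly null.

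The space $X$ is a separable rearrangement-invariant space (the normalization of $\|\chi_{[0,1)}\|_X$ is immaterial). By Remark~\ref{rem:interpolation}, every operator bounded on $L_{4/3}$ and $L_4$ is bounded on $X$. Thus, the Rademacher functions span a complemented copy of $\ell_2$, and the Haar system is an unconditional basis. The latter is equivalent to the Boyd indices being non-trivial \cite[Theorem~2.c.6]{LT2}.
\end{rem}

\begin{prop}\label{prop:embeddings}
Each of $X$ and $B$ is isomorphic to a complemented subspace of the other. Neither is isomorphic to a Hilbert space.
\end{prop}

\begin{proof}
Let $g_l$, $l\ge1$, be disjointly supported $L_2$-normalized indicator functions of height $\tau_l$. By Lemma~\ref{lem:atom}, Remark~\ref{rem:flat}, and the symmetry of $B$, the maps $e_l\mapsto g_l$ and $f\mapsto(\langle f,g_l\rangle)_l$ are bounded. So $B$ is complemented in $X$.

For each dyadic $I$, choose $j(I)<0$ with $I_{j(I)}=I$ and $c_{j(I)}=1$. Choose disjointly supported normalized indicators $y_I\in\ell_2$ with height in $[\tau_{j(I)},\tau_{j(I)+1})$. Let $h_I$ be the $L_2$-normalized Haar functions, and put $Th_I=y_I$. For a finite sum $f=\sum a_Ih_I$, let $b=\sum|a_I|e_{j(I)}$, so that $Sb=\operatorname{Sq}f$. Lemma~\ref{lem:atom} gives
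\[
w(Tf)\le\sum_{|i|\le2}\sigma^ib+r,\qquad\|r\|_1\lesssim\|f\|_2.
\]
By \eqref{eq:regular} and Remark~\ref{rem:interpolation}, $L(Tf)\lesssim w(f)+r'$ with $\|r'\|_1\lesssim\|f\|_2$. Now \eqref{eq:self} yields $\|Tf\|_B\lesssim\|f\|_X$. In the other direction, let $T^*x=\sum\langle x,y_I\rangle h_I$. By Remark~\ref{rem:flat}, $\operatorname{Sq}(T^*x)\le S(w(x))$. Hence, $w(T^*x)\lesssim Lx$ and $\|T^*x\|_X\lesssim\|x\|_B$. Since $T^*T$ is the identity on mean-zero functions, $X$ is complemented in $\mathbb R\oplus B\simeq B$.

Finally, let $x\ge0$ have non-zero entries $x_1,\dots,x_n$. Choose dyadic intervals $J_i$ such that the numbers $|J_i|^{-1/2}$ lie in different intervals $[\tau_l,\tau_{l+1})$, and put $y=\sum x_iy_{J_i}$. Then $\|y\|_2=\|x\|_2$, and by Remark~\ref{rem:flat}, $Ly$ dominates a rearrangement of $x$. Starting from $e_0$ and iterating, we obtain finitely supported $x^{(d)}\ge0$ with $\|x^{(d)}\|_2=1$ and $\|x^{(d)}\|_{\{d\}}\ge1$. The vector $z=\max_{1\le d\le n}x^{(d)}$ satisfies $\|z\|_2\le\sqrt n$ and $\|z\|_B\ge n^{1/p_2}/m_2$. As $p_2<2$, the unconditional basis of $B$ is not equivalent to that of $\ell_2$. So $B$ is not Hilbertian, and neither is $X$.
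\end{proof}

\section{Rapidly increasing sequences}\label{sec:RIS}

In this section, we adapt the standard estimates of \cite{Sch,GM1,AD}, with levels of the orbit in place of coordinates. For a sequence $(f_j)$ and an interval $J$ of indices, write $f_J=\sum_{j\in J}f_j$.

\begin{dfn}
A sequence $(f_j)_{j=1}^n$ in $L_4$ is \emph{successive} if there are intervals $F_1<\dots<F_n$ in $\N$ such that
\[
\sum_j\sum_{d\in\N\setminus F_j}\|f_j\|_{\{d\}}\le1.
\]
It is \emph{rapidly increasing}, with indices $2\le k_1<\dots<k_n$, if in addition
\[
V_{k_j-1}(f_j)\le1\quad(j\le n),\qquad\sum_{d\ge1}\|f_j\|_{\{d\}}\le2^{-j}m_{k_{j+1}}\quad(j<n).
\]
\end{dfn}

\begin{rem}\label{rem:hump}
For each $d$, we have $\|f\|_{\{d\}}\le C_d\|f\|_2$. By \eqref{eq:l1}, $\sum_d\|f\|_{\{d\}}<\infty$ for $f\in L_4$. So a sequence in $L_4$ is successive if each term has sufficiently small $L_2$-norm, depending on the earlier terms.
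\end{rem}

\begin{lem}\label{lem:variation}
If $(f_j)$ is successive and $V_k(f_j)\le M$ for all $j\in J$, then
\[
V_k(f_J)\le\sup\Big(\sum_s\|f_{J_s}\|_*^{p_k}\Big)^{1/p_k}+2M|J|^{1/p_k}+1,
\]
where the supremum runs over families of disjoint subintervals $J_s$ of $J$.
\end{lem}

\begin{proof}
Given $E_1<E_2<\cdots$, put $J_s=\{j\in J:F_j\subset E_s\}$. At most two further intervals $F_j$ meet $E_s$, one at each end. Summed over $s$ in the $\ell_{p_k}$-sense, the terms $\|f_j\|_{E_s}$ from either end contribute at most $(\sum_{j\in J}V_k(f_j)^{p_k})^{1/p_k}$. The terms with $F_j\cap E_s=\emptyset$ have sum at most $1$, by Lemma~\ref{lem:nu}~\ref{nu:upper}. Minkowski's inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:RIS}
Let $(f_j)_{j=1}^n$ be rapidly increasing.
\begin{enumerate}[label=(\alph*)]
\item\label{RIS:a} $\|f_J\|_{*,k}\le3+2|J|/m_k$ for all $J$ and all $k\in\N$.
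\item\label{RIS:b} Let $\kappa\ge2$ and $\eta>0$. If $\|f_J\|_{*,k}\le3+\eta|J|$ for all $J$ and all finite $k\ge\kappa$, then $\|f_J\|_*\le\eta|J|+10|J|^{1/p_{\kappa-1}}$ for all $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k\in\N$ and let $J'=\{j\in J:k_j>k\}$. If $j$ is the largest element of $J\setminus J'$, then $\|f_j\|_{*,k}\le1$. Every other $j\in J\setminus J'$ has $k_{j+1}\le k$, so $\|f_j\|_{*,k}\le2^{1-j}$ by Lemma~\ref{lem:nu}~\ref{nu:upper}. Therefore,
\begin{equation}\label{eq:RIS}
\|f_J\|_{*,k}\le3+\frac2{m_k}V_k(f_{J'}).
\end{equation}
Since $V_k(f_j)\le1$ for $j\in J'$, this proves \ref{RIS:a}.

For \ref{RIS:b}, let $p=p_{\kappa-1}$, and let $\eta'\ge\eta$ be the least number such that $\|f_J\|_*\le\eta'|J|+10|J|^{1/p}$ for all $J$. If $k<\kappa$, then $p_k\ge p$, and Lemma~\ref{lem:variation} gives $V_k(f_{J'})\le\eta'|J|+13|J|^{1/p}$. By \eqref{eq:RIS},
\[
\|f_J\|_{*,k}\le\eta'|J|/8+10|J|^{1/p}.
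\]
Also, $\|f_J\|_{*,\infty}\le2$. Together with the hypothesis for $k\geq\kappa$, this shows that $\eta'\le\max\{\eta,\eta'/8\}$. Hence, $\eta'=\eta$.
\end{proof}

For the rest of this section, $U$ is a bounded operator on $X$, and $Y\subset X$ is a closed non-Hilbertian subspace with $\|Uy\|_X\ge\|y\|_X$ for all $y\in Y$.

\begin{lem}\label{lem:averages}
For all $k,a\in\N$ and $\varepsilon>0$, there are $u\in L_4$ and $E\subset[a,\infty)$ such that
\[
\|u\|_2\le\varepsilon,\qquad V_k(u)\le5,\qquad\|Uu\|_E^{>k}\ge1/4.
\]
\end{lem}

\begin{proof}
Increasing $k$, we may assume that it is even. The Hilbertian norm $(\|y\|_2^2+\|Uy\|_2^2)^{1/2}$ is continuous on $Y$ and is not equivalent to $\|y\|_X$. So it takes arbitrarily small values on $\{y\in Y:\|Uy\|_X=1\}$.

Let $0<\delta<1/10$. By Remark~\ref{rem:hump} and Lemma~\ref{lem:nu}~\ref{nu:cut}, we can inductively choose $y_j\in Y$ with $\|Uy_j\|_X=1$, functions $u_j,z_j\in L_4$, and intervals $F_1<F_2<\cdots$ in $\N$ such that $\|z_j\|_{F_j}\ge1/3$ and each of
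\begin{gather*}
\|u_j-y_j\|_X,\qquad\|z_j-Uy_j\|_X,\qquad\|u_j\|_2,\qquad\|z_j\|_2,\\
\sum_{d\in\N\setminus F_j}\big(\|u_j\|_{\{d\}}+\|z_j\|_{\{d\}}\big)
\end{gather*}
is at most $2^{-j}\delta$. Fix an integer $N>2$ with $6m_kN^{1/p_k-1}\le1$, and then an even $l$ with $N^{1/p_l}>N/2$. By Lemma~\ref{lem:nu}~\ref{nu:lower},
\[
m_l\|z_J\|_*\ge V_l(z_J)\ge|J|^{1/p_l}/3-1
\]
for all $J$. So there is a least $t\ge0$ for which some $J$ with $|J|=N^t$ satisfies $\rho:=\|z_J\|_*>2(N/2)^t$. Since $\|z_j\|_*\le2$, we have $t\ge1$ and $\rho>N$. Split $J$ into intervals $J_1<\dots<J_N$ of equal length. By minimality, $\|z_{J_i}\|_*\le2\rho/N$. Consequently,
\[
\|u_{J_i}\|_*\le\|Uy_{J_i}\|_X+\delta\le\|z_{J_i}\|_*+3\delta\le3\rho/N.
\]

Put $u=u_J/\rho$ and $z=z_J/\rho$. Each is a sum of $N$ successive functions with $\|\cdot\|_*\le3/N$, and hence with $V_k\le3m_k/N$. Lemma~\ref{lem:variation} gives $V_k(u),V_k(z)\le5$. Thus, $\|z\|_{*,i}\le10/16$ for all $i\le k$. As $\|z\|_*=1$, it follows that $\sup_{E\subset\N}\|z\|_E^{>k}=1$. Moreover, $\|u\|_2,\|z\|_2\le\delta$ and $\|Uu-z\|_X\le(\|U\|+1)\delta$. If $\delta$ is small enough, Lemma~\ref{lem:nu}~\ref{nu:cut} provides the interval $E$.
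\end{proof}

\begin{prop}\label{prop:exact}
Let $k$ be even, $a\in\N$, and $\varepsilon>0$. There are $f\in L_4$ and an interval $E$ with $\min E=a$ such that $\|f\|_2\le\varepsilon$, $\|Uf\|_{E,k}\ge1/600$, and
\begin{equation}\label{eq:exact}
V_{k-1}(f)\le1,\qquad\|f\|_{*,l}\le2/m_{\min\{k,l\}}\quad(l\in\N\setminus\{k\}).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:averages} repeatedly and divide by $5$. This gives a rapidly increasing sequence $(f_j)_{j=1}^{n_k}$ with $k_1>k$ and $\|f_j\|_2\le\varepsilon/m_k$, together with intervals $E_1<\dots<E_{n_k}$ in $[a,\infty)$ such that $\|Uf_j\|_{E_j}^{>k}\ge1/20$. Let $E=[a,\max E_{n_k}]$ and
\[
f=\frac{m_k}{15n_k}\sum_{j=1}^{n_k}\pm f_j.
\]
By convexity, the average of $\|Uf\|_{E,k}$ over all signs is at least $n_k^{1/p_k}/(300n_k)=1/600$. Fix signs achieving this bound.

By Lemma~\ref{lem:RIS}~\ref{RIS:a}, part \ref{RIS:b} of that lemma applies with $\kappa=k$ and $\eta=2/m_k$. Lemma~\ref{lem:variation} then yields
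\[
V_{k-1}\Big(\sum_j\pm f_j\Big)\le\frac{2n_k}{m_k}+13n_k^{1/p_{k-1}}\le\frac{15n_k}{m_k}.
\]
So $V_{k-1}(f)\le1$, and hence $\|f\|_{*,l}\le2/m_l$ for $l<k$. For $l>k$, Lemma~\ref{lem:RIS}~\ref{RIS:a} gives $\|f\|_{*,l}\le m_k/n_k\le1/m_k$.
\end{proof}

\section{Operators that do not factor the identity}\label{sec:operators}

Throughout this section, $U$ is a bounded operator on $X$ through which the identity on $X$ does not factor. We show that $U$ has a small diagonal between any two fixed levels. We then use this to separate a function from its image.

\begin{lem}\label{lem:diagonal}
Let $a,d\ge0$ and $\theta>0$. For all sufficiently large $t$, all $u\in X$, and all $j\in\Z$,
\[
W_{a,j}(Uu)\le\big(\theta+t\chi_{[-t,t]}(j)\big)\|u\|_2+t\sum_{i:|i-j|>4}W_{d,i}(u).
\]
\end{lem}

\begin{proof}
By \ref{W1}, \eqref{eq:self}, and \eqref{eq:l1},
\[
W_{a,j}(Uu)\lesssim\|u\|_X\lesssim\|u\|_2+\sum_{i:|i-j|>4}W_{d,i}(u).
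\]
So for large $t$, the inequality can fail only if $|j|>t$. If the lemma is false, we therefore find $u_n\in X$ and distinct $j_n$ with
\[
W_{a,j_n}(Uu_n)=1,\qquad\|u_n\|_2\le1/\theta,\qquad\sum_{i:|i-j_n|>4}W_{d,i}(u_n)\le2^{-n}.
\]
The norm $W_{d,0}$ is continuous on $L_2$ and $W_{d,0}(u_n)\to0$, so $(u_n)$ is weakly null in $L_2$. After passing to a subsequence, $\|\sum b_nu_n\|_2\lesssim\|b\|_2$ for all finitely supported $b$. In addition,
\[
W_d\Big(\sum_nb_nu_n\Big)\lesssim\sum_{|i|\le4}\sum_n|b_n|e_{j_n+i}+r,\qquad\|r\|_1\le\|b\|_\infty.
\]
Index the symmetric basis of $B$ by $\N$. By \eqref{eq:self}, $e_n\mapsto u_n$ extends to a bounded operator $A\colon B\to X$.

By the Hahn-Banach theorem, there are $g_n\in L_2$ with $|\langle g_n,\cdot\rangle|\le W_{a,j_n}$ and $\langle g_n,Uu_n\rangle=1$. The map $Qf=(\langle g_n,f\rangle)_n$ sends $L_4$ into $\ell_1$. By \eqref{eq:self}, it is bounded from $X$ to $B$. The matrix of $QUA$ has ones on the diagonal. Its columns tend to zero, and so do its rows, since the basis of $B$ is weakly null. On a suitable infinite set of indices, the absolute values of the off-diagonal entries thus sum to less than $1$, and the corresponding compression of $QUA$ is invertible. So the identity on $B$ factors through $U$. By Proposition~\ref{prop:embeddings}, so does the identity on $X$, a contradiction.
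\end{proof}

The essential feature of the next result is that the lower bound does not depend on the level $a$.

\begin{prop}\label{prop:split}
For integers $a>R\ge1$ and $\varepsilon>0$, there is $\delta>0$ with the following property. Suppose that $f\in L_4$, $k\in\N$, and $E$ satisfy
\[
\|f\|_X\le1,\qquad\|f\|_2\le\delta,\qquad\min E=a,\qquad\|Uf\|_{E,k}\ge1/600.
\]
Then there are a measurable set $\Omega$ and a vector $\lambda\preccurlyeq\nu_{E,k}$, with $(E,\lambda)\in\mathcal Q$, such that
\[
\langle\lambda,W_aU(f\chi_\Omega)\rangle\ge\frac{10^{-5}}R\qquad\text{and}\qquad\langle\lambda,W_d(f\chi_\Omega)\rangle\le\varepsilon\quad(|d-a|\le R).
\]
\end{prop}

\begin{proof}
In this proof, $d$ ranges over $[a-R,a+R]$, and the implied constants depend only on $a$ and $R$. We have $\nu_{E,k}(W_aUf)\ge1/600$. By the Hahn-Banach theorem and approximation from below, there is a finitely supported rational $\mu\ge0$ with
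\[
\mu\preccurlyeq\nu_{E,k}\qquad\text{and}\qquad\langle\mu,W_aUf\rangle\ge1/700.
\]
Lemma~\ref{lem:nu}~\ref{nu:shift} and \ref{nu:cut} give
\begin{equation}\label{eq:mu}
\langle\mu,|x|\rangle\le2^a\|x\|_{E-a}\le2^{a+2}\|x\|_B,\qquad x\in\ell_2.
\end{equation}
In particular, $\|\mu\|_\infty\lesssim1$. Choose $g_j\in L_2$ with $|\langle g_j,\cdot\rangle|\le W_{a,j}$ and $\langle g_j,Uf\rangle=W_{a,j}(Uf)$.

\smallskip
\noindent\textbf{Step 1: The diagonal part is small.}
Let $(\Omega_{d,l})_l$ be the partition associated with $f$ and the window system $W_d$. Write $f_{d,l}=f\chi_{\Omega_{d,l}}$ and $s_d=(\|f_{d,l}\|_2)_l$. By \ref{W3}, \eqref{eq:l1}, and \eqref{eq:self}, we have $\|s_d\|_B\lesssim1$. Put
\[
D_j=\bigcup_d\bigcup_{l:|l-j|\le2}\Omega_{d,l}.
\]
Given $\theta>0$, choose $t\ge1$ as in Lemma~\ref{lem:diagonal} for all $d$ at once. The function $f\chi_{D_j}$ is a sum of pieces, one for each pair $(d,l)$ in this union, each dominated by the corresponding $|f_{d,l}|$. Since $|i-j|>4$ and $|l-j|\le2$ imply $|i-l|>2$, the number $W_{a,j}(U(f\chi_{D_j}))$ is at most
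\[
\sum_d\sum_{l:|l-j|\le2}\Big(\big(\theta+t\chi_{[-t,t]}(j)\big)\|f_{d,l}\|_2+t\sum_{i:|i-l|>2}W_{d,i}(f_{d,l})\Big).
\]
Multiply by $\mu_j$ and sum over $j$. Using \eqref{eq:mu}, the symmetry of $B$, and \ref{W2}, we get
\[
\sum_j\mu_jW_{a,j}(U(f\chi_{D_j}))\lesssim\theta\sum_d\|s_d\|_B+t^2\|f\|_2\lesssim\theta+t^2\delta.
\]
Choose first $\theta$ and then $\delta$ so that the left-hand side is at most $1/7000$. Then
\begin{equation}\label{eq:off}
\sum_j\mu_j\langle g_j,U(f-f\chi_{D_j})\rangle\ge10^{-3}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: A random splitting.}
Every point lies in at most $M=15R$ of the sets $D_j$, $j\in\supp\mu$. Add $M$ auxiliary sets to this finite family, the $i$th consisting of the points that lie in fewer than $i$ of the original sets. Every point now lies in exactly $M$ members of the family.

Select each member independently with probability $1/M$, and let $\Omega$ be the complement of the union of the selected sets. For $j\in\supp\mu$, let $\lambda_j=\mu_j$ if $D_j$ is selected. Set all other coordinates of $\lambda$ equal to zero. Then $\lambda\preccurlyeq\nu_{E,k}$, and pointwise on $[0,1)$,
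\[
\mathbb E(\lambda_j\chi_\Omega)=\frac{\mu_j}M\Big(1-\frac1M\Big)^M(1-\chi_{D_j}).
\]
By \eqref{eq:off},
\[
\mathbb E\langle\lambda,W_aU(f\chi_\Omega)\rangle\ge\mathbb E\sum_j\lambda_j\langle g_j,U(f\chi_\Omega)\rangle\ge\frac{10^{-3}}{4M}\ge\frac{10^{-5}}R.
\]
Fix an outcome attaining this bound. If $\lambda_j\ne0$, then $\Omega\cap D_j=\emptyset$. Hence, by \ref{W2},
\[
\langle\lambda,W_d(f\chi_\Omega)\rangle\le\|\mu\|_\infty\sum_{j,l:|j-l|>2}W_{d,j}(f_{d,l})\lesssim\delta.
\]
This is at most $\varepsilon$ if $\delta$ is small enough.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We now combine Propositions~\ref{prop:exact} and~\ref{prop:split} through the coding $\phi$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
If the identity factors through $U$, then $U$ is bounded below on a copy of $X$, which is not Hilbertian. For the converse, suppose that $U$ is bounded below on a closed non-Hilbertian subspace but does not factor the identity. After rescaling $U$, the results of Sections~\ref{sec:RIS} and~\ref{sec:operators} apply.

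Fix an odd $\kappa\ge3$. Write $m=m_\kappa$, $n=n_\kappa$, and $R=\lceil2^{\kappa+1}\log_2m\rceil$, so that $\gamma_{\kappa+1}^R\le1/m$. We construct $f_s\in L_4$ and $(E_s,\lambda_s)\in\mathcal Q$, $1\le s\le n$, such that, with $a_s=\min E_s$ and $k_s=\phi(\kappa,(E_t,\lambda_t)_{t<s})$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $R<a_1$, $E_1<\dots<E_n$, and $\lambda_s\preccurlyeq\nu_{E_s,k_s}$.
\item\label{ii} $(f_s)$ is rapidly increasing with indices $(k_s)$, $\|f_s\|_2\le2^{-s}$, and $f_s$ satisfies \eqref{eq:exact} with $k=k_s$.
\item\label{iii} $\langle\lambda_s,W_{a_s}Uf_s\rangle\ge10^{-5}/R$.
\item\label{iv} $\langle\lambda_s,W_{a_s+r}f_s\rangle\le1/m$ for $|r|\le R$.
\end{enumerate}
At step $s$, the even number $k_s$ is already determined. Choose $a_s>R$ to the right of the earlier intervals, and let $\delta$ be given by Proposition~\ref{prop:split} for $a_s$, $R$, and $\varepsilon=1/m$. Apply Proposition~\ref{prop:exact} with $k_s$ and $a_s$ to obtain $f$ and $E$. Take $\|f\|_2\le\min\{\delta,2^{-s}\}$ and small enough for Remark~\ref{rem:hump}. Proposition~\ref{prop:split} then gives $\lambda_s$ and $f_s=f\chi_\Omega$. Since $|f_s|\le|f|$, all upper estimates for $f$ pass to $f_s$. Finally, obtain $E_s$ by extending $E$ to the right. There are infinitely many ways to do so and $\phi$ is injective, so $k_{s+1}$ can be made as large as \ref{ii} requires. This completes the construction.

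Properties \ref{i}--\ref{iv} are unaffected by changing the signs of the $f_s$. By \ref{i} and Definition~\ref{dfn:nu}~\ref{nu:odd} with $r=0$, we have $\|g\|_X\ge m^{-1}\sum_s\langle\lambda_s,W_{a_s}g\rangle$ for all $g\in X$. Averaging over signs and using \ref{iii}, we may therefore assume that
\begin{equation}\label{eq:lower}
\Big\|U\sum_{s=1}^nf_s\Big\|_X\ge\frac{10^{-5}n}{mR}.
\end{equation}

Next, we claim that for every interval $J\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:special}
\|f_J\|_{*,\kappa}\le3+|J|/m^2.
\end{equation}
Consider an expression defining $\|\cdot\|_{*,\kappa}$, given by a translation $r$, a sequence $(G_t,\mu_t)_{t=1}^n$ with codes $l_t=\phi(\kappa,(G_i,\mu_i)_{i<t})$, and a set $T$. It has the form $m^{-1}\sum_{t\in T}q_t$, where, by \eqref{eq:term},
\[
q_t(g)=\gamma_\kappa^{|r|}\langle\mu_t,W_{\min G_t+r}g\rangle\le\gamma_{\kappa+1}^{|r|}\|g\|_{*,l_t}.
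\]
If $l_t\ne k_s$, then $q_t(f_s)\le2/m_{\kappa+1}=2/n^2$ by \eqref{eq:exact}. All such pairs $(t,s)$ together contribute at most $2$.

If $l_t=k_s$, then $t=s$, and the two sequences agree in their first $s-1$ terms. Let $s_0$ be the largest index with $l_{s_0}=k_{s_0}$. The pair $(s_0,s_0)$ contributes at most $1$. For $s\in T$ with $s<s_0$, we have $(G_s,\mu_s)=(E_s,\lambda_s)$, and hence $q_s(f_s)\le1/m$. Indeed, this follows from \ref{iv} if $|r|\le R$, and from $\gamma_{\kappa+1}^R\le1/m$ if $|r|>R$. Altogether, $\sum_{t\in T}q_t(f_J)\le3+|J|/m$, which proves \eqref{eq:special}.

For finite $k>\kappa$, Lemma~\ref{lem:RIS}~\ref{RIS:a} gives $\|f_J\|_{*,k}\le3+|J|/m^2$ as well. So Lemma~\ref{lem:RIS}~\ref{RIS:b} applies with $\eta=1/m^2$. Since $\|\sum f_s\|_2\le1\le n/m^2$, we obtain
\[
\Big\|\sum_{s=1}^nf_s\Big\|_X\le\frac n{m^2}+10n^{1/p_{\kappa-1}}\le\frac{11n}{m^2}.
\]
Comparing with \eqref{eq:lower} gives
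\[
\|U\|\ge\frac{10^{-5}m_\kappa}{11\lceil2^{\kappa+1}\log_2m_\kappa\rceil}.
\]
As $m_\kappa\ge2^{4^\kappa}$, the right-hand side tends to infinity with $\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Remark~\ref{rem:ri} and Proposition~\ref{prop:embeddings}, $X$ is a separable non-Hilbertian rearrangement-invariant space with non-trivial Boyd indices. We use the following form of the decomposition method \cite[Proposition~2.d.5]{LT2}: in a separable rearrangement-invariant space on the unit interval with non-trivial Boyd indices, a complemented subspace containing a complemented copy of the whole space is isomorphic to the whole space.

Let $P$ be a bounded projection on $X$ with infinite-dimensional range $Y\not\simeq\ell_2$. By Theorem~\ref{thmB}, the identity factors through $P$. So $Y$ contains a complemented copy of $X$, and therefore $Y\simeq X$. In particular, $B\simeq X$ by Proposition~\ref{prop:embeddings}, so $X$ has a symmetric basis.

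By James's theorem, a non-reflexive space with an unconditional basis has a complemented subspace isomorphic to $c_0$ or $\ell_1$ (see \cite[Section~1.c]{LT1}). Such a subspace of $X$ would be isomorphic to $X$, which is impossible because $X$ contains $\ell_2$. So $X$ is reflexive.

Finally, let $Z$ be as in the statement. Choose the numbers $\tau_j$, $j\ge1$, so large that $\|f\chi_{\{|f|>\tau_j^{1/4}\}}\|_2\le2^{-j}$ whenever $\|f\|_Z\le1$. For such $f$, we have $w_j(f)\le2^{-j}+\tau_j^{-1/4}$ for $j\ge1$, and $w_j(f)\le\tau_{j+2}^{1/2}\|f\|_2$ for $j\le0$. Thus, $w(f)\in\ell_1$. By \eqref{eq:l1} and dominated convergence, the truncations of $f$ converge to $f$ in $\|\cdot\|_X$. Hence, $Z\subset X$.
\end{proof}

\begin{cor}\label{cor:BRS}
Each of $X$ and $X^*$ has exactly two isomorphism classes of infinite-dimensional complemented subspaces. In each of these non-Hilbertian spaces, the Bourgain-Rosenthal-Schechtman subspaces of order $\omega\le\alpha<\omega_1$ are all isomorphic to the whole space.
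\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thmA}, Remark~\ref{rem:ri}, and duality. Both spaces are separable and have non-trivial Boyd indices. Being reflexive, they have the Fatou property. So the dichotomy of \cite{KMS} recalled in the introduction applies, and its first alternative is excluded.
\end{proof}

\begin{rem}\label{rem:optimal}
The number two cannot be lowered for any separable non-Hilbertian rearrangement-invariant space on the unit interval. If the Boyd indices are non-trivial, the Rademacher functions span a complemented copy of $\ell_2$. Otherwise, the space has no unconditional basis \cite[Section~2.c]{LT2}, whereas a sequence of disjoint indicator functions spans a complemented subspace that has one.
\end{rem}

\section{Open problems}

The lower estimates in Lemma~\ref{lem:nu}~\ref{nu:lower} have exponents tending to $1$, so our construction does not yield uniform convexity.

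\begin{problem}
Is there a uniformly convex rearrangement-invariant space with exactly two isomorphism classes of infinite-dimensional complemented subspaces?
\end{problem}

The proof relies on every level of the orbit being controlled by the $L_2$-norm. Accordingly, by Remark~\ref{rem:flat}, the fundamental function of $X$ is equivalent to $\sqrt t$.

\begin{problem}
Suppose that both Boyd indices of a separable rearrangement-invariant space lie in $(1,2)$, or both lie in $(2,\infty)$. Must it have uncountably many pairwise non-isomorphic complemented subspaces?
\end{problem}

Our last question concerns the range between Theorem~\ref{thmA} and the theorem of Bourgain, Rosenthal, and Schechtman.

\begin{problem}
Which cardinals $3\le n\le\aleph_0$ occur as the number of isomorphism classes of infinite-dimensional complemented subspaces of a separable rearrangement-invariant space?
\end{problem}

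\end{document}
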